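\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\T}{^{\top}}
\newcommand{\snr}{\mathsf{SNR}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\err}{err}
\allowdisplaybreaks

\title{The Minimax Exponent for Clustering High-Dimensional\\ Anisotropic Gaussian Mixtures with Unequal Covariances}
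\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Gu showed that covariance projected spectral clustering (COPO) misclusters at most a fraction $\exp(-(1+o(1))\snr^2/2)$ of an anisotropic Gaussian mixture, and they proved lower bounds in two limiting regimes. We determine the optimal exponent for every mixture with a fixed number of clusters of comparable sizes and well-conditioned covariances, throughout the range $p/n\to\infty$. The exponent is $\snr_*^2/2$, where $\snr_*$ combines $\snr$ with the Fisher information that the Gram matrix carries about differences of covariances. It can be arbitrarily larger than the exponent guaranteed for COPO. A polynomial-time method that knows only the number of clusters attains it, down to any polynomially small error level, as soon as $\snr_*\to\infty$. No condition on the centers is needed. The matching lower bound holds even when all centers and covariances are known up to a common rotation. The additional information comes from cycles in the Gram matrix, and longer cycles become necessary as $p$ falls below $n^{3/2},n^{5/4},n^{7/6},\dots$. Both bounds rest on a new polynomial approximation of the score of the Gram matrix.
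\end{abstract}

\section{Introduction}

Let $y_1,\dots,y_n\in\R^p$ be independent, with $y_i\sim N(\theta_{z_i},\Sigma_{z_i})$ for unknown labels $z_i\in[K]$. In matrix form,
\begin{equation}
Y=Z\Theta\T+E ,
\end{equation}
where $\Theta=(\theta_1,\dots,\theta_K)$, $Z$ is the $n\times K$ membership matrix, and $E$ has rows $e_i\sim N(0,\Sigma_{z_i})$. Cluster $k$ has $n_k$ points. The loss of an estimate $\hat z$ is $h(\hat z,z)=\min_\pi n^{-1}\sum_i 1\{\hat z_i\ne\pi(z_i)\}$, where $\pi$ ranges over permutations of $[K]$.

Huang and Gu \cite{HG} asked for the information-theoretic limit of this problem in high dimensions, and for an efficient method attaining it. Their method, COPO, fits cluster-specific covariances in a $K$-dimensional spectral embedding. They proved $\E h\le\exp(-(1+o(1))\snr^2/2)$, where $\snr$ measures separation in that embedding. The result needs linearly independent centers. It also needs $\snr$ to dominate $\sqrt{\log\log(n\vee p)}$ times powers of several condition numbers. Their lower bounds concern two particular classes with $p/n\to\infty$. This leaves two questions.
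\begin{itemize}
\item \emph{Can an efficient method use covariance information outside the spectral embedding when $p\gg n$?}
\item \emph{What is the optimal exponent for a given configuration of centers and covariances?}
\end{itemize}
We answer both by (i) approximating the score of the Gram matrix, (ii) building a clustering method on this approximation, and (iii) proving a lower bound that matches it for each configuration.

\subsection{Polynomial-Augmented Covariance Projection}
When $p\gg n$, no $\Sigma_k$ can be estimated consistently. However, for distinct indices the noise Gram matrix $G=EE\T$ satisfies
\[
\E[G_{ij_1}G_{j_1j_2}\cdots G_{j_\ell i}]=\Tr(\Sigma_{z_i}\Sigma_{z_{j_1}}\cdots\Sigma_{z_{j_\ell}}).
\]
So sums over cycles through $i$ carry information about $z_i$. Our method, \emph{Polynomial-Augmented Covariance Projection} (PACO), uses them through quadratic forms $y\T Ay$, where $A$ is a polynomial in the within-cluster scatter matrices. Theorem~\ref{thm:score} shows that degree $o(\log n)$ captures essentially all the available information. Hence $n^{o(1)}$ features suffice.

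\subsection{Theoretical Guarantees for PACO}
The error of PACO is governed by a ratio $\snr_*\ge(1-o(1))\snr$, defined in Section~\ref{sec:upper}.
\begin{theorem*}[Informal; see Theorem~\ref{thm:upper} and Corollary~\ref{cor:minimax}]
Let $K$ be fixed, the cluster sizes comparable, the covariances well conditioned, and $p/n\to\infty$. If $1\ll\snr_*^2\lesssim\log n$, then PACO satisfies $\E h\le\exp(-(1+o(1))\snr_*^2/2)$, and this exponent is optimal.
\end{theorem*}
The range $\snr_*^2\lesssim\log n$ contains the whole partial recovery regime. Beyond it, PACO recovers all labels with high probability.

\subsection{Fundamental Limits and Minimax Lower Bounds}
Our lower bound is over the rotations of one arbitrary parameter tuple. It therefore applies to every rotation-invariant class containing that tuple. It covers the moderately and the excessively high-dimensional regimes of \cite{HG}, as well as the transition between them. It also shows exactly when their exponent is optimal for a given tuple.

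\paragraph{Notations.}
Put $\rho=\sqrt{n/p}$ and $T_{ab}=\Tr(\Sigma_a\Sigma_b)$. For a $p\times p$ matrix, $\tau(A)=\Tr(A)/p$ and $|A|=\|A\|_F/\sqrt p$. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $P_Y$ for the projector onto the row space of $Y$. A word $w=(w_1,\dots,w_\ell)\in[K]^\ell$ has length $|w|=\ell$ and reversal $\bar w$. Constants $c,C$ depend only on the constants in Assumption~\ref{ass} and may change between occurrences; $n$ is always large. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$.

\paragraph{Organization.}
Section~\ref{sec:method} presents the score approximation and the method. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds, and Section~\ref{sec:disc} concludes. All proofs are in the appendices.

\section{New Score Approximation Theory and PACO}\label{sec:method}

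The following assumption is in force throughout.
\begin{assumption}\label{ass}
$K\ge2$ and $\beta,\lambda\ge1$ are fixed, $n_k\ge n/(\beta K)$ and $\lambda^{-1}I\preceq\Sigma_k\preceq\lambda I$ for all $k$, and $p/n\to\infty$.
\end{assumption}

\subsection{The Score of the Gram Matrix}
Let $x\sim N(0,\Sigma_0)$ be independent of $E$, and let $X$ be $E$ with $x\T$ added as row $0$. The score for moving $\Sigma_0$ in a symmetric direction $D$, and the corresponding Fisher information of $XX\T$, are
\[
\mc S_D=\tfrac12\big(x\T\Sigma_0^{-1}D\Sigma_0^{-1}x-\Tr(\Sigma_0^{-1}D)\big),\qquad
J(D;\Sigma_0)=\Var\big(\E[\mc S_D\mid XX\T]\big).
\]
If $M=M(E)$ and $x\T Mx$ is a square-integrable function of $XX\T$, we have the Cram\'er--Rao inequality
\begin{equation}\label{eq:CR}
|\E\Tr(DM)|=|\E[\mc S_D\,x\T Mx]|\le\sqrt{J(D;\Sigma_0)}\,\sd(x\T Mx).
\end{equation}
Let $P_k$ be the coordinate projector onto cluster $k$. Define $Q_\emptyset=I$ and
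\[
W=\frac{EE\T-\diag(\Tr\Sigma_{z_j})}{\sqrt{np}},\qquad
Q_w=\frac1p E\T P_{w_1}WP_{w_2}\cdots WP_{w_\ell}E,\qquad
L=2+\Big\lceil\frac{4\log n}{\log(p/n)}\Big\rceil .
\]
Since $L=o(\log n)$, we have $C^L=n^{o(1)}$.

\begin{theorem}[Score approximation]\label{thm:score}
Let $\lambda^{-3}I\preceq\Sigma_0\preceq\lambda^3I$. Let $\mc V$ be a subspace of dimension at most $K+1$, and let $D$ be symmetric with $\|D\|\le\lambda$ and $D\mc V=0$. There are deterministic numbers $c_w=c_{\bar w}$, $|w|\le L$, with the following properties.
\begin{enumerate}
\item[(i)] $|c_\emptyset|\le C|D|$, and $|c_w|\le C|D|(C\rho)^{|w|-1}$ for $w\ne\emptyset$. If $w'$ arises from $w$ by changing one letter $k$ to $k'$, then $|c_w-c_{w'}|\le C|D|(C\rho)^{|w|-1}|\Sigma_k-\Sigma_{k'}|$.
\item[(ii)] With $M=\sum_wc_wQ_w$,
\[
\mc S_D=x\T Mx-\E[x\T Mx]+\mc N+\mc R,\qquad \|\mc R\|_q\le C\sqrt q+C(\sqrt\rho+|D|)q\quad(2\le q\le n^{2/3}).
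\]
Here $\E[\mc Nf(X)]=0$ for every square-integrable $f$ that is invariant under the rotations of $\R^p$ fixing $\mc V$ pointwise.
\end{enumerate}
\end{theorem}

In particular, $\E[\mc S_D\mid XX\T]$ is within $O(1)$ in $L^2$ of the centered form $x\T Mx$, although $\|\mc S_D\|_2\asymp\|D\|_F$ may be a power of $p$. Projecting onto the span of the forms $x\T Q_wx$ gives
\begin{equation}\label{eq:finite}
\sqrt{J(D;\Sigma_0)}=\sqrt{g\T\Gamma^{+}g}+O(1),\qquad g_w=\E\Tr(DQ_w),\quad \Gamma_{ww'}=\mathrm{Cov}(x\T Q_wx,x\T Q_{w'}x),
\end{equation}
where $|w|,|w'|\le L$. By Wick's formula, $g$ and $\Gamma$ are polynomials in traces of products of $D$ and the covariances.

\subsection{The Clustering Method}
The subroutine \textsf{Spec} replaces a matrix by its best rank-$K$ approximation and applies a constant-factor approximate $K$-means algorithm \cite{ANSW} to the rows.

\begin{algo}[One run of PACO]\label{alg}
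The input is $K$, a training set $\mc T\subset[n]$, and a disjoint calibration set $\mc H$.
\begin{enumerate}
\item \emph{Pilot partition.} Split $\mc T$ at random into halves.
\begin{enumerate}
\item Project each half onto the span of the other half and apply \textsf{Spec}. Subtract from each point the mean of its cell, obtaining residual matrices $\tilde Y_1,\tilde Y_2$.
\item Apply \textsf{Spec} to the rows, and to the columns, of the entrywise absolute value of $\tilde Y_1\tilde Y_2\T$.
\item Within each cell from (a), apply \textsf{Spec} to the squared norms of the residuals. Cells with at most two points are split into singletons.
\end{enumerate}
Take the common refinement of these three partitions. It has at most $2K^3$ cells.
\item \emph{Features.} Let $\mc U$ be the span of the cell means and $\hat\Pi$ the projector onto $\mc U^\perp$. Let $\mc M$ be the space of symmetric matrices $\hat\Pi F\hat\Pi$, where $F$ is a noncommutative polynomial of degree at most $L$ in the centered scatter matrices of the cells. Put
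\[
\mc F=\{\psi(y)=\gamma\T y+y\T Ay:\ \gamma\in\mc U,\ A\in\mc M\},\qquad\|\psi\|^2=\|\gamma\|^2+\|A\|_F^2 ,
\]
and let the vector $\Phi$ list an orthonormal basis of $\mc F$.
\item \emph{Calibration.} Apply \textsf{Spec} to $(\Phi(y_i))_{i\in\mc H}$, and assign each $\Phi(y_i)$ to the nearest of the resulting centers. Let $\hat\E_k$ and $\widehat{\sd}_k$ be the empirical mean and standard deviation in class $k$. Put $\hat\sigma_k(\psi)=\widehat{\sd}_k(\psi)+\|A\|\log n$.
\item \emph{Classification.} For each pair $a<b$, choose $\psi\in\mc F$ to maximize
\[
\hat r=(\hat\E_b\psi-\hat\E_a\psi)\big/\big(\hat\sigma_a(\psi)+\hat\sigma_b(\psi)\big).
\]
At a new point $y$, class $b$ beats $a$ if $\psi(y)>\hat\E_a\psi+\hat r\hat\sigma_a(\psi)$; otherwise $a$ beats $b$. Output the class that beats all others, or any class if there is none.
\end{enumerate}
\end{algo}

To cluster the whole sample, split it at random into $\lfloor\sqrt n\rfloor$ folds $\mc H_1,\mc H_2,\dots$ of nearly equal size. Classify $\mc H_1$ with calibration set $\mc H_2$, and every other fold with calibration set $\mc H_1$. Each run trains on all remaining points. Finally, rename the classes in each later run so that its calibration labels agree as much as possible with the output of the first run.

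Step 4 is a convex program, since one can minimize the denominator with the numerator fixed at $1$. Solving it within a factor $1+o(1)$ is enough. As $\dim\mc F=n^{o(1)}$, PACO runs in polynomial time.

\subsection{Related Work}
For isotropic noise, sharp exponents or thresholds appear in \cite{N,AFW,CY21,ZZ}. Most recently, Chen and Yang \cite{CY26} treated unequal cluster sizes and growing $K$. For unequal covariances, Chen and Zhang \cite{CZ} found the optimal exponent in fixed or slowly growing dimension. An unknown common covariance is studied in \cite{DDW} for $p\ll n$, and in \cite{MNS} for supervised high-dimensional data, up to constants in the exponent. The closest work is \cite{HG}. The linear part of our exponent is theirs, as is the idea of fitting class covariances in a low-dimensional feature space.

That kernel methods can separate clusters through $\Tr(\Sigma_a-\Sigma_b)$ and $\|\Sigma_a-\Sigma_b\|_F$ is known \cite{CB,CV,KC}. These two effects correspond to the first two terms of \eqref{eq:series} below. Kong and Valiant \cite{KoV} used Gram cycles to estimate spectral moments. Our proof of Theorem~\ref{thm:score} uses integration by parts along rotations, as in the Schwinger--Dyson method for matrix integrals \cite{CGM}. The ratio in Step 4 is a penalized form of the Anderson--Bahadur criterion \cite{AB}.

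\section{Theoretical Guarantees for PACO}\label{sec:upper}

Define $J_{ab}=J(\Sigma_b-\Sigma_a;\Sigma_a)$ and
\[
\delta_{ab}=\Theta\T(\theta_b-\theta_a),\qquad S(\Sigma)=\Theta\T\Sigma\Theta+\diag\big(\Tr(\Sigma\Sigma_k)/n_k\big)_{k\in[K]},\qquad S_a=S(\Sigma_a).
\]
Our signal-to-noise ratio is $\snr_*=\min_{a\ne b}\snr_{ab}$, where
\begin{equation}\label{eq:snr}
\snr_{ab}^2=\max_{0\le t\le1}\ t(1-t)\Big[\delta_{ab}\T\big(tS_a+(1-t)S_b\big)^{-1}\delta_{ab}+J_{ab}\Big].
\end{equation}

\subsection{Guarantee for Anisotropic Gaussian Mixtures}
\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass}, if $\snr_*\to\infty$, then the output of PACO satisfies
\[
\E\,h(\hat z,z)\le\exp\Big(-(1-o(1))\frac{\snr_*^2}{2}\Big)+n^{-\omega(1)}.
\]
In particular, if $\snr_*^2\ge(2+\epsilon)\log n$ for a fixed $\epsilon>0$, then $h(\hat z,z)=0$ with probability $1-o(1)$.
\end{theorem}

Formula \eqref{eq:finite} evaluates $J_{ab}$ for all $p\gg n$. A simpler formula is available once $p\ge n^{1+\epsilon}$. With $D=\Sigma_b-\Sigma_a$, let
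\begin{equation}\label{eq:series}
J_{ab}^{(m)}=\frac{(\Tr D)^2}{2T_{aa}}+\sum_{\ell=1}^m\ \sum_{w\in[K]^\ell}\frac{n_{w_1}\cdots n_{w_\ell}\,\big(\Tr(D\Sigma_{w_1}\cdots\Sigma_{w_\ell})\big)^2}{2\,T_{aw_1}T_{w_1w_2}\cdots T_{w_\ell a}} .
\end{equation}

\begin{proposition}\label{prop:series}
For each fixed $m\ge1$,
\[
(1-o(1))\sqrt{J^{(m)}_{ab}}\le\sqrt{J_{ab}}\le(1+o(1))\sqrt{J^{(m)}_{ab}}+C_m\big(1+\rho^{m+1}\|D\|_F\big).
\]
If $p\ge n^{1+1/(2m)}$ and $\snr_*\to\infty$, replacing $J_{ab}$ by $J^{(m)}_{ab}$ in \eqref{eq:snr} changes $\snr_*$ by a factor $1+o(1)$.
\end{proposition}

\subsection{Implications of the Upper Bound}
\noindent\emph{Comparison with COPO.} Suppose that $\Theta$ has rank $K$, and let $V$ hold the right singular vectors of $Z\Theta\T$. The linear map $\Theta\T V$ sends the embedded centers of \cite{HG} to $\Theta\T\theta_k$. It sends their embedded covariances to $(1+O(1/n))S_k$. Lagrange duality then identifies their $\snr$, up to a factor $1+O(1/n)$, with the value of $\snr_*$ obtained by setting every $J_{ab}$ to $0$. Thus Theorem~\ref{thm:upper} improves their exponent. It also removes linear independence, the $\sqrt{\log\log(n\vee p)}$ factor, and all dependence on the condition number of $\Theta$ and on the ratio of separations.

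\smallskip\noindent\emph{The gain can be unbounded.} Take two clusters of equal size, with $\Sigma_1=I$ and $\Sigma_2=I+\eta\diag(I_{p/2},-I_{p/2})$, where $\eta\to0$. Then $\snr_*^2\ge(1-o(1))n\eta^4/16$. With $\eta^4=33\log n/n$, PACO recovers all labels for any centers, even equal ones. Here the covariances have the same trace and differ by $o(1)$ in operator norm.

\smallskip\noindent\emph{Every cycle length is needed.} Let $\Sigma_1$ have $m+2$ fixed distinct eigenvalues of equal multiplicity. Let $f$ be the orthogonal polynomial of degree $m+1$ for its spectral distribution, and put $\Sigma_2=\Sigma_1+n^{-1/4}f(\Sigma_1)$. Then $J^{(m)}_{12}=O(1)$, while $J^{(m+1)}_{12}\gtrsim n^{m+1/2}/p^m$. So each threshold $n^{1+1/(2m)}$ in Proposition~\ref{prop:series} is sharp in order. For $m=1$, $p=n^{1.4}$ and equal centers, PACO recovers all labels, although the norm and the sums of squared inner products have bounded signal-to-noise ratio.

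\section{Minimax Lower Bounds and Fundamental Limits}\label{sec:lower}
Given $(n_k,\theta_k,\Sigma_k)_{k\in[K]}$, let
\[
\mc P=\Big\{\big(z',(O\theta_k,O\Sigma_kO\T)_{k\in[K]}\big):\ O\text{ orthogonal},\ |n_k(z')-n_k|\le1\text{ for all }k\Big\}.
\]
An estimator over $\mc P$ may use the given tuple. Only the labels and the orientation are unknown.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass}, if $\snr_*\to\infty$ and $\snr_*^2\le\sqrt n$, then
\[
\inf_{\hat z}\sup_{\mc P}\E\,h(\hat z,z')\ge\exp\Big(-(1+o(1))\frac{\snr_*^2}{2}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:minimax}
If $\snr_*\to\infty$ and $\snr_*^2=O(\log n)$, the minimax risk over $\mc P$ is $\exp(-(1+o(1))\snr_*^2/2)$, and PACO attains it.
\end{corollary}

The maximizer in \eqref{eq:snr} stays away from $0$ and $1$, with or without $J_{ab}$ (Lemma~\ref{lem:snr}). So $J_{ab}$ increases $\snr_{ab}^2$ by an amount between $cJ_{ab}$ and $J_{ab}/4$. In the range of Corollary~\ref{cor:minimax}, the exponent of \cite{HG} is therefore optimal over $\mc P$ exactly when $J_{ab}=o(\snr^2)$ for some pair that asymptotically attains $\snr$. This holds, for example, when $\|\Sigma_a-\Sigma_b\|_F=o(\snr)$. The lower bounds in \cite{HG} are over different classes and are consistent with this conclusion.

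The proof deforms the two competing distributions of one observation until they almost meet. Along the way, Theorem~\ref{thm:score} limits how fast the power of a rotation-invariant test can change.

\section{Conclusion and Discussion}\label{sec:disc}
Under Assumption~\ref{ass}, we have identified the optimal clustering exponent for each parameter tuple and attained it in polynomial time. Some questions remain open. The upper bounds of \cite{HG} also allow slowly growing $K$, ill-conditioned covariances and locally dependent non-Gaussian noise, which we do not treat. Our expansion needs $n/p\to0$ and does not give the exponent for $p\asymp n$. Finally, when $\snr_*^2\le(2-\epsilon)\log n$, Theorem~\ref{thm:lower} shows that the expected number of errors diverges. We do not prove that exact recovery then fails with high probability.

\appendix
\bigskip\noindent
Appendix~\ref{app:aux} is independent of the other appendices, and Appendix~\ref{app:score} uses only Appendix~\ref{app:aux}. Appendices~\ref{app:lower} and~\ref{app:upper} use both.

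\section{Proofs of Lower Bounds}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $(a,b)$ attain $\snr_*$, and take $s,D,J,t,\mu,V_a,V_b$ from Lemma~\ref{lem:snr}. Since $s^2\le\sqrt n$, we have $|D|=o(1)$.

\paragraph{Step 1: Reduction to an invariant test.}
We adapt the reduction in \cite{GMZZ}. Choose a set $\mc I$ with $m=\lfloor n/(8\beta K)\rfloor$ points from each of the clusters $a$ and $b$, and freeze all other labels. Give label $a$ to a uniformly random subset of $\mc I$ whose size is $m$ or $m-1$ with equal probability. Give label $b$ to the rest of $\mc I$. Let $O$ be Haar distributed.

On this family of labelings, $h$ is the normalized Hamming distance. Replacing an estimate by the nearest member of the family at most doubles its loss. For $i\in\mc I$, consider the event that exactly $m-1$ other points of $\mc I$ have label $a$. Its intersections with $\{z'_i=a\}$ and $\{z'_i=b\}$ each have probability at least $1/4$, and the other labels have the same conditional law on both. Reveal those labels, and supply one more labelled point from cluster $a$. Averaging over $O$ shows that the minimax risk is at least
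\begin{equation}\label{eq:test}
c\inf_\phi\big[\E_a\phi+\E_b(1-\phi)\big].
\end{equation}
Here $Y$ is a labelled sample with sizes $n_k$, and $y\sim N(\theta_k,\Sigma_k)$ is independent of $Y$ under $\E_k$. The infimum is over tests $\phi(Y,y)\in[0,1]$ that are invariant under simultaneous rotations.

\paragraph{Step 2: Two paths.}
Let $\mc V=\mathrm{span}(\theta_1,\dots,\theta_K,D\Theta\mu)$, and let $\Pi$ project onto $\mc V^\perp$. Let $\tilde\Sigma_k$ be the covariance of $e\sim N(0,\Sigma_k)$ given $(I-\Pi)e$. Then $\lambda^{-1}\Pi\preceq\tilde\Sigma_k\preceq\lambda\Pi$, and $\Sigma_k-\tilde\Sigma_k$ is positive semidefinite of rank at most $K+1$. Put
\[
D'=\tilde\Sigma_b-\tilde\Sigma_a,\qquad v_a=\theta_b-\theta_a-(1-t)D\Theta\mu,\qquad v_b=\theta_b-\theta_a+tD\Theta\mu .
\]
Thus $D'\mc V=0$, the matrix $D-D'$ has bounded rank and norm, and $|D'|=o(1)$. Keep the law of $Y$ fixed, and move the law of $y$ along
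\[
N(\theta_a+uv_a,\Sigma_a+uD'),\quad 0\le u\le t;\qquad N(\theta_b-uv_b,\Sigma_b-uD'),\quad 0\le u\le1-t .
\]
Since $\Sigma_a+uD'=(\Sigma_a-\tilde\Sigma_a)+(1-u)\tilde\Sigma_a+u\tilde\Sigma_b$, its spectrum lies in $[\lambda^{-3},\lambda^3]$. The same holds on the second path.

The two endpoints have the same mean, and their covariances differ by $D-D'$. After an affine change of variables, they differ only in boundedly many variances, by bounded factors. Their total variation distance is therefore at most $1-c$. So either $\E\phi\ge c/2$ at the end of the first path, or $\E(1-\phi)\ge c/2$ at the end of the second. We treat the first case. The second is identical, with $1-\phi$, $V_b$ and $1-t$ in place of $\phi$, $V_a$ and $t$.

Fix $u$, and write $v=v_a$, $\theta=\theta_a+uv$, $\Sigma=\Sigma_a+uD'$, $x=y-\theta$ and $\pi(u)=\E\phi$. Then
\begin{equation}\label{eq:deriv}
\pi'(u)=\E\big[\phi\,(v\T\Sigma^{-1}x+\mc S_{D'})\big].
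\end{equation}
All estimates below are uniform in $u$.

\paragraph{Step 3: The score of the mean.}
By Lemma~\ref{lem:snr}, $\|v\|^2\le C(s^2+s/\rho)$. Hence $\sqrt\rho\|v\|=o(s)$ and $\|v\|^2=o(\sqrt p)$. Moreover, $S(\Sigma)=(1+o(1))S_a$ in the Loewner order, and
\[
\Theta\T v=S_a\mu+(1-t)\diag\big((T_{bk}-T_{ak})/n_k\big)\mu,\qquad |T_{bk}-T_{ak}|\le Cp|D|.
\]
Put $\gamma=Y\T(Y\Sigma Y\T)^{-1}Yv$ and $v'=v-\Sigma\gamma$, so that $Yv'=0$. The norm $\|\Sigma^{1/2}\gamma\|$ is the supremum in \eqref{eq:sup}. Let $\Omega_1$ be the event of Lemma~\ref{lem:conc} with $\varepsilon=\sqrt\rho$. It fails with probability at most $Ce^{-\sqrt{np}}$, and on it
\begin{equation}\label{eq:linvar}
\gamma\T\Sigma\gamma\le\mu\T S_a\mu+o(s^2).
\end{equation}

We have $v\T\Sigma^{-1}x=\gamma\T x+v'^\top\Sigma^{-1}x$, and we now dispose of the second term. Let $Q=I-P_Y$. Given $Y$, the test is invariant under rotations of $y$ that fix $\row(Y)$. The vector field $v'\|Qy\|^2-Qy\,(v'^\top y)$ is tangent to their orbits. Gaussian integration by parts, as in Section~\ref{sec:rot}, gives $\E[\phi\,\mc N'\mid Y]=0$ for
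\[
\mc N'=(v'^\top\Sigma^{-1}x)\|Qy\|^2-(v'^\top y)\big(x\T\Sigma^{-1}Qy-\Tr Q+1\big).
\]
Let $m_0=\E[\|Qy\|^2\mid Y]\ge cp$. Then $v'^\top\Sigma^{-1}x=\mc N'/m_0+\mc R'$, where
\[
m_0\mc R'=(v'^\top y)\big(x\T\Sigma^{-1}Qy-\Tr Q+1\big)-(v'^\top\Sigma^{-1}x)\big(\|Qy\|^2-m_0\big).
\]
Let $\bar e_a$ be the average noise in cluster $a$. Then $Q\theta=Q(uv-\bar e_a)$. On $\Omega_1$, we therefore have $\|Q\theta\|\le C\sqrt p$, $\|v'\|\le C\|v\|$, and
\[
|v'^\top\theta|\le C\|v\|^2+|v\T\bar e_a|+C\|\gamma\|\|\bar e_a\|\le C\|v\|^2+Cs\sqrt{p/n}=o(\sqrt p).
\]
For $2\le q\le n$, the two large parentheses in $m_0\mc R'$ have conditional $L^{2q}$ norms at most $C\sqrt{pq}$. The other two factors have norms $o(\sqrt{pq})$. Hence $\|1_{\Omega_1}\mc R'\|_q=o(q)$.

\paragraph{Step 4: The score of the covariance.}
Apply Theorem~\ref{thm:score} to $(\Sigma,\mc V,D')$. All means lie in $\mc V$, so $\phi$, as a function of the noise, is invariant under rotations fixing $\mc V$. Thus $\E[\phi\mc N]=0$.

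We use the notation of Lemma~\ref{lem:M}. The form $x\T Mx$ is a function of $XX\T$. Theorem~\ref{thm:score}(ii) at $\Sigma$, then \eqref{eq:CR} at $\Sigma_a$, and then Lemma~\ref{lem:M}(b) give
\[
\sigma_\Sigma^2-C\sigma_\Sigma\le\E\Tr(D'M)\le\sqrt{J(D';\Sigma_a)}\,\sigma_{\Sigma_a}\le(\sqrt J+C)\big((1+o(1))\sigma_\Sigma+C\big).
\]
The last step also uses $\|\mc S_{D-D'}\|_2\le C$. So $\sigma_\Sigma\le\sqrt J+o(s)$. By Lemma~\ref{lem:M}, there is an event $\Omega_2$, determined by $E$ and failing with probability at most $Ce^{-n^{2/3}}$, on which
\begin{equation}\label{eq:quadvar}
\|M\|=o(1),\qquad 2\|\Sigma^{1/2}M\Sigma^{1/2}\|_F^2\le J+o(s^2).
\end{equation}

\paragraph{Step 5: A differential inequality.}
Let $\xi=1_{\Omega_1}\gamma\T x+1_{\Omega_2}(x\T Mx-\Tr(\Sigma M))$. By \eqref{eq:linvar} and \eqref{eq:quadvar}, it satisfies \eqref{eq:mgf} with $V=V_a+o(s^2)$ and $\kappa=o(1)$. This holds given $Y$, and hence unconditionally. By \eqref{eq:deriv},
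\[
\pi'=\E[\phi\xi]+\E[\phi\mc R'']+o(e^{-2\sqrt n}),\qquad \mc R''=\mc R+1_{\Omega_1}\mc R'+\Tr(\Sigma M)-\E\Tr(\Sigma M).
\]
The $o(\cdot)$ term accounts for $\Omega_1^c$ and $\Omega_2^c$. For $2\le q\le n^{2/3}$ we have $\|\mc R''\|_q\le C\sqrt q+o(q)$.

Take $q=q(u)=2+\log(1/\pi(u))$. H\"older's inequality gives $|\E[\phi\mc R'']|\le e\pi\|\mc R''\|_q$. Together with Lemma~\ref{lem:gamma}, this yields
\[
\Big|\frac{d}{du}\sqrt{2q}\Big|=\frac{|\pi'|}{\pi\sqrt{2q}}\le\sqrt{V_a}+o(s)\qquad\text{whenever }\sqrt{2q}\le2s .
\]
Now $q(t)=O(1)$ and $t\sqrt{V_a}=s$. Integrating backwards from $u=t$ gives $\sqrt{2q(u)}\le(1+o(1))s$ on the whole path. Hence $\E_a\phi\ge\exp(-(1+o(1))s^2/2)$, and \eqref{eq:test} finishes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:minimax}}
By Theorems~\ref{thm:upper} and~\ref{thm:lower}, it suffices to show that $\snr_*$ varies by a factor $1+o(1)$ over $\mc P$. Rotations do not change it. Changing the sizes by one changes each $S_k$ by a factor $1+O(1/n)$.

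Deleting a row of $E$ cannot increase $J_{ab}$. Let $\zeta$ discard that row. By Theorem~\ref{thm:score} and Lemma~\ref{lem:M}(a), the centered form $x\T M^\zeta x$ is within $O(1)$ of $\E[\mc S_D\mid XX\T]$ in $L^2$. It is a function of the smaller Gram matrix. So the deletion decreases $\sqrt{J_{ab}}$ by at most $C$. \qed

\section{Polynomial Approximation of the Score}\label{app:score}

Write $x_0=x$ and $x_j=e_j$ for the rows of $X$. Row $0$ has label $0$ and coordinate projector $P_0$. Let $\Pi$ project onto $\mc V^\perp$. Throughout, $2\le q\le n^{2/3}$ and all lengths are $O(L)$.

\subsection{Cycles and Loops}
For a deterministic $p\times p$ matrix $N$, put
\begin{equation}\label{eq:U}
W(N)=\frac{XNX\T-\E[XNX\T]}{\sqrt{np}},\qquad U(N)=\frac{XNX\T}{p}=\rho W(N)+\sum_{k=0}^K\tau(N\Sigma_k)P_k .
\end{equation}
A \emph{cycle} of length $\ell\ge0$ and a \emph{loop} of length $\ell\ge1$ are, for $w\in[K]^\ell$,
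\[
\mc C=\big(W(N_0)P_{w_1}W(N_1)\cdots P_{w_\ell}W(N_\ell)\big)_{00},\qquad
\mc Z=\tfrac1n\Tr\big(P_{w_1}W(N_1)\cdots P_{w_\ell}W(N_\ell)\big).
\]
We call the $N_i$ the edges. A cycle with all edges equal to $I$ is $x\T Q_wx/n$ if $\ell\ge1$, and $(\|x\|^2-\Tr\Sigma_0)/\sqrt{np}$ if $\ell=0$.

\begin{lemma}\label{lem:cyc}
Suppose that all $\|N_i\|\le1$.
\begin{enumerate}
\item[(a)] Each of $\|\mc C\|_q$, $\|\mc Z\|_q$, $\sqrt{n/q}\,\|\mc C-\E\mc C\|_q$ and $(n/\sqrt q)\|\mc Z-\E\mc Z\|_q$ is at most $C^{\ell+1}$.
\item[(b)] If some edge has bounded rank, then $\|\mc C\|_q\le C^{\ell+1}q\rho/n$.
\item[(c)] $\E\mc C$ and $\E\mc Z$ are linear combinations of products of normalized traces. Each product contains every edge, or its transpose, exactly once, together with at most $\ell+1$ covariance matrices. The coefficients are nonnegative, do not depend on the matrices, and sum to at most $C^{\ell+1}$.
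\end{enumerate}
Parts (a) and (c) remain true if some factors $W$ are replaced by $U$.
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:conc}, $\|W(N_i)\|$ and $\|X\|/\sqrt p$ have bounded $L^n$ norms. The differentials satisfy $\|dW(N_i)\|_F\le2\|X\|\|dX\|_F/\sqrt{np}$ and $dU=\rho\,dW$. Also, $|\Tr A|\le\sqrt{n+1}\|A\|_F$ for $(n+1)\times(n+1)$ matrices. Apply H\"older's inequality and \eqref{eq:pisier}.

(b) We may assume that the edge is $uv\T$, with unit vectors $u,v$. Write $\mc C=\alpha\T W(uv\T)\alpha'$, where $\alpha$ and $\alpha'$ collect the factors to its left and right. Then
\[
\sqrt{np}\,|\mc C|\le|\alpha\T Xu|\,|\alpha'^\top Xv|+C\|\alpha\|\|\alpha'\|.
\]
Given $E$, the variable $\alpha\T Xu$ is a centered Gaussian. If the edge is the first one, it equals $x\T u$. Otherwise, its standard deviation is at most $C\|E\|\|Eu\|/\sqrt{np}$ times the norms of the intermediate blocks. So $\|\alpha\T Xu\|_{2q}\le C^{\ell+1}\sqrt q$, and likewise for $\alpha'^\top Xv$. Finally, $1/\sqrt{np}=\rho/n$.

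(c) This is Wick's formula; the centering in $W$ removes the pairings within one factor. To bound the sum of the coefficients, take all edges and covariances to be $I$ and use (a).
\end{proof}

\subsection{Integration by Parts along Rotations}\label{sec:rot}
Let $\mathbf A(X)$ be an antisymmetric matrix with polynomial entries and $\mathbf A\mc V=0$. Put
\[
\partial_{\mathbf A}f=\sum_l(\nabla_{x_l}f)\T\mathbf Ax_l,\qquad
\mc D(\mathbf A)=\sum_l\big[x_l\T\Sigma_{z_l}^{-1}\mathbf Ax_l-\mathrm{div}_{x_l}(\mathbf Ax_l)\big].
\]
For a scalar polynomial $g$,
\begin{equation}\label{eq:prod}
\mc D(g\mathbf A)=g\,\mc D(\mathbf A)-\partial_{\mathbf A}g .
\end{equation}
If $\mathbf A$ is constant and $\varphi$ is the density of $X$, then $\mc D(g\mathbf A)\varphi=-\partial_{\mathbf A}(g\varphi)$. Lebesgue measure is rotation invariant, so this integrates to zero against every $f$ as in Theorem~\ref{thm:score}(ii). By linearity, $\E[f\,\mc D(\mathbf A)]=0$ for every $\mathbf A$ as above. We call the variables $\mc D(\mathbf A)$ \emph{null}.

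Let $B=\Pi B$ be deterministic, let rows $i,j$ have labels $a,b\in\{0,\dots,K\}$, and put
\[
\mathbf A_{ij}=\big(Bx_jx_i\T\Pi-\Pi x_ix_j\T B\T\big)\big/\big(p\sqrt{np}\big).
\]
Direct differentiation, which is also valid for $i=j$, gives
\begin{align*}
p\sqrt{np}\,\mc D(\mathbf A_{ij})={}&\sum_l\big[(x_i\T\Pi x_l)(x_l\T\Sigma_{z_l}^{-1}Bx_j)-(x_i\T\Pi\Sigma_{z_l}^{-1}x_l)(x_l\T Bx_j)\big]\\
&-\Tr(B)\,x_i\T\Pi x_j+\Tr(\Pi)\,x_i\T Bx_j-x_i\T(B-\Pi B\T)x_j .
\end{align*}
Center each factor in the sum. The terms with $\Tr B$ and $\Tr\Pi$ cancel, and we obtain
\begin{multline}\label{eq:ward}
\mc D(\mathbf A_{ij})=\Big[\tau(\Pi\Sigma_a)W(\Sigma_a^{-1}B)-\tau(B\Sigma_b)W(\Pi\Sigma_b^{-1})-\frac\rho nU(B-\Pi B\T)\\
+\rho\sum_{k=0}^K\big(W(\Pi)P_kW(\Sigma_k^{-1}B)-W(\Pi\Sigma_k^{-1})P_kW(B)\big)\Big]_{ij}.
\end{multline}
Since $\partial_{\mathbf A}(x_{i'}\T Nx_{j'})=x_{i'}\T(N\mathbf A-\mathbf AN)x_{j'}$, we also have
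\begin{multline}\label{eq:split}
\partial_{\mathbf A_{ij}}W(N)_{i'j'}=\frac1n\big[U(NB)_{i'j}U(\Pi)_{ij'}-U(B)_{i'j}U(\Pi N)_{ij'}\big]\\
-\frac1n\big[U(N\Pi)_{i'i}U(B\T)_{jj'}-U(\Pi)_{i'i}U(B\T N)_{jj'}\big].
\end{multline}

\subsection{Proof of Theorem~\ref{thm:score}}
For an edge $N$ between labels $a$ and $b$, write
\begin{equation}\label{eq:center}
N=\frac{\tau(\Sigma_aN\Sigma_b)}{\tau(\Sigma_a\Sigma_b)}\,I+N^\circ,
\end{equation}
and call $N^\circ$ \emph{centered}. We will rewrite each cycle having a centered edge as a combination of other cycles with smaller total weight, and then iterate. We work modulo null variables and constants.

\paragraph{Step 1: Bookkeeping.}
Regard $w_1,\dots,w_\ell$ as variables, with $w_0=w_{\ell+1}=0$. A \emph{monomial} is a formal product of the symbols $D$, $\Pi$, $\Sigma_0^{\pm1},\dots,\Sigma_K^{\pm1}$ and $\Sigma_{w_1}^{\pm1},\dots,\Sigma_{w_\ell}^{\pm1}$. A \emph{term} of length $\ell$ is an expression
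\[
\chi\sum_{w\in[K]^\ell}f(w)\,\mc C_w
\]
of the following form.
\begin{itemize}
\item $\chi$ is a real number.
\item Each edge of the cycle $\mc C_w$ is $I$ or a centered monomial.
\item $f(w)$ is a product of normalized traces of monomials and of factors $1/\tau(\Sigma\Sigma')$ or $1/\tau(\Pi\Sigma)$, where $\Sigma,\Sigma'$ are covariance symbols.
\item The formal expression is the same for all $w$, and contains $D$ exactly once.
\end{itemize}
Its \emph{degree} is the number of symbols in it, and its \emph{mass} is $|\chi|\rho^{-\ell/2}$. It is \emph{finished} if all edges are $I$.

By \eqref{eq:center}, $\mc S_D=\frac{n}{2\rho}W(\Sigma_0^{-1}D\Sigma_0^{-1})_{00}$ is the sum of one finished and one unfinished term, both of length $0$. In each of $L$ rounds, we apply Step 2 to all unfinished terms.

\paragraph{Step 2: One reduction.}
Take the first centered edge $N^\circ$, with end labels $a,b$. For fixed $w$, write $\mc C_w=\sum_{i,j}\alpha_iW(N^\circ)_{ij}\alpha'_j$, and set $B=\Pi\Sigma_aN^\circ$. By \eqref{eq:prod},
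\[
\sum_{i,j}\alpha_i\alpha'_j\mc D(\mathbf A_{ij})-\sum_{i,j}\partial_{\mathbf A_{ij}}(\alpha_i\alpha'_j)
\]
is null. Insert \eqref{eq:ward} and \eqref{eq:split}, and divide by $\tau(\Pi\Sigma_a)\ge c$. The leading expression is the cycle with $\Sigma_a^{-1}B$ in place of $N^\circ$. So $\mc C_w$ equals, modulo null variables, a sum of the following pieces. The remainder bounds are in $L^q$, up to a factor $C^{1+\ell+\mathrm{degree}}$. New edges are expanded into monomials and split by \eqref{eq:center}, which multiplies the number of pieces by a constant.
\begin{enumerate}
\item \emph{Low-rank and small pieces.} The matrix $N^\circ-\Sigma_a^{-1}B=\Sigma_a^{-1}(I-\Pi)\Sigma_aN^\circ$ has bounded rank. Also $\tau(B\Sigma_b)=O(\|N^\circ\|/p)$, because $\tau(\Sigma_aN^\circ\Sigma_b)=0$. By Lemma~\ref{lem:cyc}(a,b), the cycle with this low-rank edge, and the second and third terms of \eqref{eq:ward}, are remainders of size $q\rho/n$.
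\item \emph{Insertions.} The summands $k\ge1$ in \eqref{eq:ward} give boundedly many terms of length $\ell+1$, with $k$ as the new variable. Their mass relative to the original term is at most $C\rho\cdot\rho^{-1/2}$.
\item \emph{Returns to row $0$.} The summand $k=0$ gives two products $\pm\rho\,\mc C'\mc C''$ of cycles whose lengths add up to $\ell$. Replace $\mc C'\mc C''$ by $(\E\mc C')\mc C''+(\E\mc C'')\mc C'$. Up to a constant, the error is a product of centered cycles, so the remainder has size $q\rho/n$. Expand each expectation by Lemma~\ref{lem:cyc}(c). If it involves $d$ label variables, substitute all $K^d$ values for them, wherever they occur. The resulting terms have relative mass at most $C\rho(C\sqrt\rho)^d\le C\rho$.
\item \emph{Splittings.} Suppose that the derivative acts on another edge, separated from $N^\circ$ by $d\ge1$ labels. The first bracket of \eqref{eq:split} gives two products $\pm\mc Z\mc C'$. Here $\mc Z$ is a loop through those $d$ labels, which absorbs the factor $1/n$, and $\mc C'$ is a cycle through the other labels. Each has one factor $U$. Replace $\mc Z$ by $\E\mc Z$, with a remainder of size $\sqrt q/n$, and expand it as in item 3. Expand the factor $U$ of $\mc C'$ by \eqref{eq:U}. Its diagonal part identifies two adjacent label variables, or gives zero or a constant. The total relative mass is at most $\sum_{d\ge1}(C\sqrt\rho)^d\le C\sqrt\rho$.
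\item \emph{Reversals.} The second bracket of \eqref{eq:split} gives $1/n$ times cycles with one segment reversed. These are remainders of size $1/n$.
\end{enumerate}
Untouched edges keep their end labels, so they remain $I$ or centered. Items 4 and 5 do not occur when $\ell=0$. In summary, a reduction multiplies the mass by at most $C\sqrt\rho$ and leaves a remainder of norm at most
\begin{equation}\label{eq:rem}
|\chi|\,C^{1+\ell+\mathrm{degree}}\,\big(q\rho+\sqrt q\,1\{\ell\ge1\}\big)/n .
\end{equation}
A reduction creates at most one label variable. It raises the degree by at most $C$, plus $C$ for each variable eliminated. So a term created in round $r$ has length at most $r$ and degree at most $Cr$.

\paragraph{Step 3: The first round.}
This round needs a finer estimate, because $\chi=n/(2\rho)$. Here $N^\circ=\Sigma_0^{-1}D\Sigma_0^{-1}-\kappa I$, with $\kappa=\tau(D)/\tau(\Sigma_0^2)=O(|D|)$. Since $(I-\Pi)D=0$, the low-rank matrix in item 1 has norm $O(|D|)$. Its contribution to the remainder is at most $Cq|D|$. The other two pieces of item 1 contribute $O(1)$.

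In item 3, both cycles have mean zero. We have $|B|\le C|D|$, and $\|W(A)_{00}\|_{2q}\le C\sqrt{q/n}\,(|A|+\rho\|A\|)$ for any deterministic $A$. So item 3 contributes at most $Cq(|D|+\rho)$. Only item 2 creates terms, and their mass is at most $Cn\rho^{-1/2}$.

\paragraph{Step 4: Putting the pieces together.}
The terms created in round $r$ have total mass at most $Cn\rho^{-1/2}(C\sqrt\rho)^{r-1}$. Hence those of length $\ell$ satisfy
\begin{equation}\label{eq:mass}
\sum|\chi|\le Cn\,\rho^{(\ell-1)/2}(C\sqrt\rho)^{r-1}.
\end{equation}
By \eqref{eq:rem} and \eqref{eq:mass}, the remainders from rounds $r\ge2$ sum to at most $C(\sqrt q+q\sqrt\rho)$. By Lemma~\ref{lem:cyc}(a), the terms still unfinished after round $L$ have centered norm at most $C\sqrt{nq}\,(C\sqrt\rho)^{L-2}$. This is at most $C\sqrt q$, since $C\sqrt\rho\le(n/p)^{1/8}$. We put these terms into $\mc R$ as well.

The finished terms add up to $x\T Mx$ plus a constant. Since $\mc S_D$ and null variables have mean zero, centering everything proves (ii).

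For a finished term from round $r$, the symbol $D$ lies in exactly one trace of $f(w)$. Cauchy--Schwarz gives
\[
|\tau(DA)|\le|D|\,\|A\|,\qquad |\tau(DA(\Sigma_k^{\pm1}-\Sigma_{k'}^{\pm1})A')|\le C|D|\,|\Sigma_k-\Sigma_{k'}|\,\|A\|\|A'\|.
\]
Thus $|f(w)|\le C^r|D|$. Changing one symbol at a time also gives $|f(w)-f(w')|\le C^r|D||\Sigma_k-\Sigma_{k'}|$. For $\ell\ge1$, multiply by \eqref{eq:mass}, divide by $n$, and sum over $r\ge\ell$. This gives the bounds in (i). For $\ell=0$ we divide by $\sqrt{np}$ instead, and get $c_\emptyset=\kappa/2+O(\sqrt\rho|D|)$. Finally, $Q_w\T=Q_{\bar w}$, so we may replace $c_w$ by $(c_w+c_{\bar w})/2$. \qed

\subsection{Stability of the Approximating Form}
For $\zeta\in([K]\cup\{*\})^n$, define $Q_w^\zeta$ and $M^\zeta$ like $Q_w$ and $M$, with $P_k$ replaced by the projector onto $\{j:\zeta_j=k\}$. Rows marked $*$ are discarded. Put
\[
\err(\zeta)=\#\{j:\zeta_j=*\}+\sum_{j:\,\zeta_j\ne*}|\Sigma_{\zeta_j}-\Sigma_{z_j}|^2 .
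\]
Let $\Sigma,\Sigma'$ be deterministic, with spectra in $[\lambda^{-3},\lambda^3]$. Let $\sigma_\Sigma$ be the standard deviation of $x\T Mx$ when $x\sim N(0,\Sigma)$.

\begin{lemma}\label{lem:M}
The high-probability statements below hold with probability at least $1-Ce^{-n^{2/3}}$.
\begin{enumerate}
\item[(a)] With high probability, $\|M^\zeta\|\le C|D|$ and $\|M^\zeta-M\|_F\le C|D|\sqrt{\err(\zeta)}$ for all $\zeta$. For fixed $\zeta$, $\sd(x\T(M^\zeta-M)x)\le C|D|(1+\sqrt{\err(\zeta)})$.
\item[(b)] With high probability, $\sqrt2\|\Sigma^{1/2}M\Sigma^{1/2}\|_F=\sigma_\Sigma+O(1)$. Moreover,
\[
\|\Tr(\Sigma M)-\E\Tr(\Sigma M)\|_q\le C\sqrt q,\qquad \sigma_{\Sigma'}\le(1+C\rho+C|\Sigma-\Sigma'|)\sigma_\Sigma+C .
\]
\item[(c)] With high probability, $|\Tr(DM^\zeta)-\E\Tr(DM^\zeta)|\le C(1+\sqrt n|D|^2)$ for all $\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega$ be the event that $\|W\|\le C$, $\|E\|\le C\sqrt p$ and $\|ED\|_F\le C\sqrt{np}\,|D|$. On $\Omega$, we have $\|Q_w^\zeta\|\le C^{|w|}$ and $\|dQ_w^\zeta\|_F\le C^{|w|}\|dE\|_F/\sqrt n$. The same bounds hold in $L^q$ by Lemma~\ref{lem:conc}. The differential has rank at most $2n$. Summing with Theorem~\ref{thm:score}(i) gives the bound on $\|M^\zeta\|$. Together with \eqref{eq:pisier}, it also gives
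\begin{equation}\label{eq:fluct}
\|\Tr(AM^\zeta)-\E\Tr(AM^\zeta)\|_q\le C\sqrt q\,|D|\,\|A\|,\qquad \|\nu_\Sigma-\E\nu_\Sigma\|_q\le C\sqrt{q/n},
\end{equation}
where $A$ is deterministic and $\nu_\Sigma=\sqrt2\|\Sigma^{1/2}M\Sigma^{1/2}\|_F$.

(a) Replace $z$ by $\zeta$ at one position of the word at a time. Fix the letters at the other positions, and sum over the letter at this one. The difference contains the diagonal matrix with entries $c_{\cdots\zeta_j\cdots}-c_{\cdots z_j\cdots}$, where $c_{\cdots*\cdots}=0$. By Theorem~\ref{thm:score}(i), its Frobenius norm is at most $C|D|(C\rho)^{\ell-1}\sqrt{\err(\zeta)}$. The other factors, letters and positions cost a factor $C^\ell$. Summing over $\ell$ gives the Frobenius bound, both on $\Omega$ and in $L^2$. The last claim follows from \eqref{eq:fluct} and the identity
\begin{equation}\label{eq:totalvar}
\Var(x\T M'x)=2\E\|\Sigma^{1/2}M'\Sigma^{1/2}\|_F^2+\Var\Tr(\Sigma M'),\qquad x\sim N(0,\Sigma),
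\end{equation}
valid for symmetric $M'=M'(E)$.

(b) The first two claims follow from \eqref{eq:fluct}, \eqref{eq:totalvar} and Markov's inequality with $q=n^{2/3}$. For the third, write $M=\alpha I+E\T BE$. The second summand has rank at most $n$, so the cross term in $\nu_\Sigma^2$ has relative size $O(\rho)$. By Lemma~\ref{lem:conc}, with high probability,
\[
\nu_\Sigma^2=2(1+O(\rho))\Big(\alpha^2\Tr\Sigma^2+\sum_{i,j}B_{ij}^2\Tr(\Sigma\Sigma_{z_i})\Tr(\Sigma\Sigma_{z_j})\Big).
\]
Replacing $\Sigma$ by $\Sigma'$ changes each trace by a factor $1+O(|\Sigma-\Sigma'|)$. Now use the first claim.

(c) Compare two points of $\Omega$ by telescoping. Each summand retains an outer factor $E$ next to $D$, and $\|ED\|_F\le C\sqrt{np}|D|$ at both points. Hence $\Tr(DQ_w^\zeta)$ is $C^{|w|}|D|$-Lipschitz on $\Omega$, and $\Tr(DM^\zeta)$ is $C|D|^2$-Lipschitz there. Extend the latter to all matrices with the same Lipschitz constant. The function and its extension have bounded variances and agree with probability at least $1/2$, so their means differ by $O(1)$. Apply Gaussian concentration to the extension, and take a union bound over the $(K+1)^n$ choices of $\zeta$.
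\end{proof}

\subsection{Proof of Proposition~\ref{prop:series}}
Take $\Sigma_0=\Sigma_a$ and $\bar G=XX\T-\E[XX\T]$. For $|w|=\ell\le m$, let
\[
\mathsf V_w=p^{-1/2}(np)^{-\ell/2}\sum_{z_{j_1}=w_1,\dots,z_{j_\ell}=w_\ell}\bar G_{0j_1}\bar G_{j_1j_2}\cdots\bar G_{j_\ell0},
\]
and let $\mathsf U_w$ be the same sum over distinct indices. Constants in this proof may depend on $m$.

\emph{Gaussian replacement.} A joint cumulant of two or more entries of $\bar G$ is $O(p)$. It vanishes unless the corresponding edges can be arranged into a closed walk. The covariance of two of our sums involves two closed walks through $0$, with $k$ edges in all. Its cumulant expansion runs over partitions of these edges into blocks of size at least two, where some block meets both walks.

Suppose that there are $r$ blocks. The blocks and the first walk are linearly independent in the mod $2$ cycle space of the union multigraph. So this multigraph has at most $k-r-1$ vertices other than $0$. The contribution is therefore at most
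\[
Cn^{k-r-1}p^r\big/\big(p(np)^{k/2-1}\big)=C\rho^{k-2r}.
\]
Only pairings survive. Up to $o(1)$, all covariances may thus be computed as if the entries $\bar G_{ij}$, $i\le j$, were independent Gaussians with the same variances.

\emph{The Gaussian model.} In that model,
\[
\mathrm{Cov}(\mathsf U_w,\mathsf U_{w'})=\big(1\{w'=w\}+1\{w'=\bar w\}\big)\frac{n_{w_1}\cdots n_{w_\ell}\,T_{aw_1}\cdots T_{w_\ell a}}{p(np)^\ell}+o(1).
\]
Expand $\mathsf V_w$ according to the coincidences among its indices, and then into Wick products. Consider a piece with $r$ contracted pairs. Its other $\ell+1-2r$ edges form a multigraph $H$ with even degrees; the piece is constant if $H$ is empty. Suppose that $H\ne\emptyset$ has $v$ vertices other than $0$, that $f$ further vertices lie outside $H\cup\{0\}$, and that $H\cup\{0\}$ has $g$ components.

Connectivity of the walk gives $f+g-1\le r$. By orthogonality of Wick products, the variance of the piece is at most
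\[
Cn^{v+2f-\ell}\le Cn^{\,v+1-\#\mathrm{edges}(H)-2(g-1)}.
\]
This is $O(1/n)$ unless $H$ is a simple cycle through $0$. In that case the piece is a bounded multiple of a centered $\mathsf U_{w'}$. So, after centering and up to $o(1)$ in $L^2$, $\mathsf V_w$ equals $\mathsf U_w$ plus a bounded combination of shorter $\mathsf U_{w'}$. By Gaussian replacement, this also holds in the true model. The centered spans of $(\mathsf V_w)$ and $(\mathsf U_w)$ are therefore at angle $o(1)$.

\emph{Conclusion.} We have
\[
\E[\mc S_D\mathsf U_w]=(1+o(1))p^{-1/2}(np)^{-\ell/2}n_{w_1}\cdots n_{w_\ell}\Tr(D\Sigma_{w_1}\cdots\Sigma_{w_\ell}).
\]
So the projection of $\E[\mc S_D\mid XX\T]$ onto the centered span of $(\mathsf U_w)$ has squared norm $(1+o(1))J^{(m)}_{ab}$. This proves the lower bound.

By Theorem~\ref{thm:score} and Lemma~\ref{lem:cyc}(a), $\E[\mc S_D\mid XX\T]$ is within $C(1+\sqrt n|D|\rho^m)=C(1+\rho^{m+1}\|D\|_F)$ of the centered span of $(\mathsf V_w)$. This proves the upper bound. If $p\ge n^{1+1/(2m)}$, then $\rho^{2m+2}\|D\|_F^2\le\sqrt n|D|^2\le C\snr_{ab}$ by Lemma~\ref{lem:snr}, which gives the last claim. \qed

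\section{Proof of the Upper Bound for PACO}\label{app:upper}

Fix one run of Algorithm~\ref{alg}. We have $n-|\mc T|\le C\sqrt n$. W.o.p., every fold and each half of $\mc T$ contains a proportion at least $c$ from each cluster. In this appendix, $Y$, $Z$, $E$ and $W$ are restricted to $\mc T$, except inside $M$. We use $d_{ab}$ and $\Delta_{ab}$ from Lemma~\ref{lem:snr}.

\subsection{The Pilot Partition}
Given a partition, let $\zeta_j$ be the most frequent true label in the cell of $j$. Let $P$ be the projector that averages over cells, and put $\tilde Y=(I-P)Y$. The pilot partition need not separate all clusters. We need only the following.

\begin{lemma}\label{lem:pilot}
W.o.p., the pilot partition satisfies
\[
\textup{(P1)}\ \sum_jd_{\zeta_jz_j}^2\le Cn,\qquad
\textup{(P2)}\ \sum_j|\Sigma_{\zeta_j}-\Sigma_{z_j}|^2\le C\sqrt n,\qquad
\textup{(P3)}\ \sum_j(\Tr\Sigma_{\zeta_j}-\Tr\Sigma_{z_j})^2\le Cnp .
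\]
\end{lemma}
\begin{proof}
Let $Y_1,Y_2$ be the two halves. Given $Y_2$, the noise in $Y_1P_{Y_2}$ has norm at most $C\sqrt n$, by Lemma~\ref{lem:conc}(c). By \eqref{eq:sup} with $\Sigma=I$, and by \eqref{eq:Delta},
\begin{equation}\label{eq:proj}
1+\|P_{Y_2}(\theta_a-\theta_b)\|\asymp1+d_{ab}.
\end{equation}
The same holds with $Y_1$ or $Y$ in place of $Y_2$. Lemma~\ref{lem:spec} gives (P1) for the partition of Step 1(a) and all its refinements.

Consider any such partition with boundedly many cells, and put $H=(I-P)Z\Theta\T$. By \eqref{eq:Delta} and Cauchy--Schwarz,
\begin{equation}\label{eq:H}
\|H\|_F^2\le\sum_j\Delta_{\zeta_jz_j}^2\le C\sqrt{np}.
\end{equation}
We have $\tilde Y=H+(I-P)E$ and $\|HE\T\|_F\le C\sqrt n\|H\|_F$. Since $P$ has bounded rank and $\|W\|\le C$,
\begin{equation}\label{eq:gram}
\tilde Y\tilde Y\T=\sqrt{np}\,W+(I-P)\diag(\Tr\Sigma_{z_j})(I-P)+\Xi,\qquad\|\Xi\|_F\le C\sqrt{np}.
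\end{equation}

In particular, $\|\tilde Y_1\tilde Y_2\T-E_1E_2\T\|_F\le C\sqrt{np}$. Taking entrywise absolute values, denoted $\mathrm{abs}$, preserves this bound. Given $E_2$, the rows of $\mathrm{abs}(E_1E_2\T)/\sqrt p$ are $C$-Lipschitz functions of independent Gaussian vectors. The mean of entry $(i,j)$ is $(2e_j\T\Sigma_{z_i}e_j/(\pi p))^{1/2}$. Put $m_k=\big((2T_{kz_j}/(\pi p))^{1/2}\big)_j$. By Lemma~\ref{lem:conc}(c), and the bound on the diagonal in Lemma~\ref{lem:conc}(a), the matrix $\mathrm{abs}(\tilde Y_1\tilde Y_2\T)/\sqrt p$ is within $C\sqrt n$ in operator norm of the matrix with rows $m_{z_i}$. The identity
\[
p|\Sigma_a-\Sigma_b|^2=(T_{aa}-T_{ba})-(T_{ab}-T_{bb})
\]
gives $\|m_a-m_b\|^2\ge cn|\Sigma_a-\Sigma_b|^4$. Lemma~\ref{lem:spec}, applied to rows and to columns, yields $\sum_j|\Sigma_{\zeta_j}-\Sigma_{z_j}|^4\le C$. This implies (P2).

Finally, in a cell of Step 1(a) with $m\ge3$ points, the diagonal of \eqref{eq:gram} reads
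\[
\|\tilde y_j\|^2=(1-2/m)\Tr\Sigma_{z_j}+\text{(a constant of the cell)}+\xi_j,\qquad\sum_j\xi_j^2\le Cnp .
\]
Lemma~\ref{lem:spec} gives (P3).
\end{proof}

\subsection{The Feature Space}
From now on, $P$, $\zeta$, $H$ and $\tilde Y$ refer to the final pilot partition, and $\Lambda=\diag(\Tr\Sigma_{\zeta_j})$. The matrix $\Lambda$ commutes with $P$. We write $\E_k$ and $\sd_k$ for moments under a fresh $y\sim N(\theta_k,\Sigma_k)$, given the training data.

\begin{lemma}\label{lem:geom}
W.o.p., all $\psi=(\gamma,A)\in\mc F$ satisfy $\sd_k(\psi)\asymp\|\psi\|$ and
\[
\|A\theta_k\|\le C\|A\|+\frac{C\|A\|_F}{\sqrt n},\qquad
|\theta_b\T A\theta_b-\theta_a\T A\theta_a|\le C\|A\|+\frac{C(1+d_{ab})\|A\|_F}{\sqrt n}.
\]
\end{lemma}
\begin{proof}
Since $Y\hat\Pi=\tilde Y\hat\Pi$, we have $\|Z\Theta\T\hat\Pi\|\le\|\tilde Y\|+\|E\|\le C\sqrt p$. So $\|\hat\Pi\theta_k\|\le C/\rho$. Write
\[
\hat\Pi\theta_k=\theta_k-Y\T u=\Theta\nu-E\T u,
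\]
where $Pu=u$, and $\nu+Z\T u$ is the $k$th basis vector. By \eqref{eq:norm}, $\|\Theta\nu\|\le C/\rho$ and $\|u\|\le C/\sqrt n$. Hence $\|\nu\|\le C$ and $\nu\T S(I)\nu\le C/\rho^2$. It follows that
\begin{equation}\label{eq:inner}
|(\theta_b-\theta_a)\T\hat\Pi\theta_k|\le Cd_{ab}/\rho+C\Delta_{ab}\le C(1+d_{ab})/\rho .
\end{equation}
Next, since $(I-P)\Lambda u=0$,
\[
Y\hat\Pi\theta_k=H\hat\Pi\theta_k+(I-P)E\Theta\nu-(I-P)(EE\T-\Lambda)u .
\]
Each term has norm at most $C\sqrt p$. For the first, use \eqref{eq:inner} and (P1). For the other two, use Lemma~\ref{lem:conc} and (P3). By \eqref{eq:norm}, the least singular value of $Y$ is at least $c\sqrt p$. Therefore $\|P_Y\hat\Pi\theta_k\|\le C$.

Every $A\in\mc M$ has the form $\alpha\hat\Pi+A'$, with $A'$ symmetric and $A'=A'P_Y\hat\Pi$. It acts as $\alpha$ on $\row(Y)^\perp$. So $|\alpha|\le C\|A\|_F/\sqrt p$ and $\|A'\|\le2\|A\|$. The two displayed bounds follow from the preceding estimates. Finally, $\gamma\perp A\theta_k$, and
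\begin{equation}\label{eq:varpsi}
\sd_k(\psi)^2=\|\Sigma_k^{1/2}(\gamma+2A\theta_k)\|^2+2\|\Sigma_k^{1/2}A\Sigma_k^{1/2}\|_F^2 .
\end{equation}
This gives $\sd_k(\psi)\asymp\|\psi\|$.
\end{proof}

\subsection{The Feature Space Contains an Optimal Discriminant}
Put $\sigma_k(\psi)=\sd_k(\psi)+\|A\|\log n$ and
\[
r_{ab}=\max_{\psi\in\mc F\setminus\{0\}}\frac{\E_b\psi-\E_a\psi}{\sigma_a(\psi)+\sigma_b(\psi)} .
\]

\begin{lemma}\label{lem:good}
W.o.p., $r_{ab}\ge(1-o(1))\min(\snr_{ab},cn^{1/4})$.
\end{lemma}
\begin{proof}
Take $s,D,J,t,\mu,V_a,V_b$ from Lemma~\ref{lem:snr}. Recall that $s\to\infty$ and $\sqrt n|D|^2\le Cs$.

\emph{Linear part.} Let $\omega\in\R^{\mc T}$ be constant on the true clusters, with $Z\T\omega=\mu$. Then $\omega_j=(1+o(1))\mu_{z_j}/n_{z_j}$ and $|\omega_j|\le Cs/\sqrt{np}$. Put $\bar\Sigma=t\Sigma_a+(1-t)\Sigma_b$ and $v=\theta_b-\theta_a-\bar\Sigma\Theta\mu$. The equation $S(\bar\Sigma)\mu=\delta_{ab}$ says that
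\[
\mu_k/n_k=\theta_k\T v/\Tr(\bar\Sigma\Sigma_k).
\]
Compare the values at $k=z_j$ and $k=\zeta_j$. By \eqref{eq:H}, (P2), and $\|v\|^2\le C(s^2+s/\rho)$,
\[
p\|(I-P)\omega\|^2\le C\rho\|v\|^2+Cs^2/\sqrt n+o(s^2)=o(s^2).
\]
Let $\gamma=Y\T P\omega\in\mc U$. The vector $Y\T\omega-\gamma=\tilde Y\T(I-P)\omega$ lies in $\row(Y)$ and has norm $o(s)$. By \eqref{eq:proj}, its inner product with $\theta_b-\theta_a$ is $o(s^2)$. Also, $|\omega\T E(\theta_b-\theta_a)|\le Cs\rho\Delta_{ab}=o(s^2)$. With \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:lin}
\gamma\T(\theta_b-\theta_a)=\mu\T\delta_{ab}+o(s^2),\qquad\gamma\T\Sigma_k\gamma=\mu\T S_k\mu+o(s^2)\quad(k=a,b).
\end{equation}

\emph{Quadratic part.} Let $M$ be given by Theorem~\ref{thm:score}, with $\Sigma_0=\Sigma_a$ and $\mc V=\{0\}$. That theorem implies $\sigma_{\Sigma_a}=\sqrt J+O(1)$ and $\E\Tr(DM)=J+O(s)$.

Set $\zeta_j=*$ outside $\mc T$. By (P2), $\err(\zeta)\le C\sqrt n$. For every deterministic $\zeta$ with this property, \eqref{eq:CR} and Lemma~\ref{lem:M}(a) give $|\E\Tr(D(M^\zeta-M))|\le Cs^{3/2}$. The high-probability bounds in Lemma~\ref{lem:M}(a,c) are uniform in $\zeta$. Hence our random $\zeta$ satisfies
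\begin{equation}\label{eq:Mzeta}
\Tr(DM^\zeta)=J+o(s^2),\qquad\|M^\zeta-M\|_F\le C\sqrt s .
\end{equation}

Define $\hat M$ from $M^\zeta$ by replacing $E$ with $\tilde Y$, and $W$ with
\[
\hat W=\big(\tilde Y\tilde Y\T-(I-P)\Lambda\big)/\sqrt{np}.
\]
Diagonal matrices that are constant on cells commute with $P$, and $(I-P)\tilde Y=\tilde Y$. So $\hat M$ is a polynomial of degree at most $L$ in the scatter matrices of the cells. Therefore $A=\hat\Pi\hat M\hat\Pi$ belongs to $\mc M$.

By \eqref{eq:H}, \eqref{eq:gram} and (P3), $\|\tilde Y-E\|_F\le C\sqrt p$ and $\|\hat W-W\|_F\le C$. Telescoping, and the bounded rank of $I-\hat\Pi$, give
\[
\|A\|\le C|D|,\qquad\|A-M^\zeta\|_F\le C|D|.
\]
The range of $A-M^\zeta$ lies in $\row(E)+\mathrm{span}(\Theta)$, and $\|P_ED\|_F\le C\|ED\|_F/\sqrt p\le C\sqrt n|D|$. Hence
\[
|\Tr(D(A-M^\zeta))|\le C|D|(1+\sqrt n|D|)\le Cs .
\]
Together with \eqref{eq:Mzeta}, this gives $\Tr(DA)=J+o(s^2)$ and $\|A-M\|_F=o(s)$. By Lemma~\ref{lem:M}(b), $\|A\|_F\le Cs$.

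\emph{The two parts together.} Let $\psi=(\gamma,A)$. By \eqref{eq:lin}, Lemma~\ref{lem:geom} and Lemma~\ref{lem:snr},
\[
\E_b\psi-\E_a\psi=\mu\T\delta_{ab}+J+o(s^2)=s\big(\sqrt{V_a}+\sqrt{V_b}\big)+o(s^2).
\]
Also, $\|A\|\log n\le C\sqrt s\,n^{-1/4}\log n=o(s)$. So \eqref{eq:varpsi} and Lemma~\ref{lem:M}(b) give
\[
\sigma_a(\psi)\le\sqrt{V_a}+o(s),\qquad\sigma_b(\psi)\le\sqrt{V_b}+o(s)+C|D|s .
\]
If $s\le n^{1/4}$, then $|D|=o(1)$ and $r_{ab}\ge(1-o(1))s$. Otherwise, $r_{ab}\ge cs\ge cn^{1/4}$.
\end{proof}

\subsection{Calibration and Proof of Theorem~\ref{thm:upper}}
Condition on training data for which Lemmas~\ref{lem:geom} and~\ref{lem:good} hold. Put $m_k=\E_k\Phi$, and $\epsilon_i=\Phi(y_i)-m_{z_i}$ for $i\in\mc H$. Then $\|m_a-m_b\|\ge cr_{ab}\to\infty$.

Each unit projection of $\epsilon_i$ is a Gaussian polynomial of degree two with variance of order one. So each of its moments is bounded. By Rosenthal's and Markov's inequalities, w.o.p. all within-cluster empirical mixed moments of order at most four of the coordinates are within $|\mc H|^{-1/3}$ of their expectations. Since $\dim\mc F=n^{o(1)}$, the within-cluster empirical means and covariances have error $o(1)$ in norm, and
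\begin{equation}\label{eq:fourth}
\sup_{\|u\|=1}\sum_{i\in\mc H}(u\T\epsilon_i)^4\le C|\mc H|.
\end{equation}

In particular, the noise matrix has norm at most $C\sqrt{|\mc H|}$. By Lemma~\ref{lem:spec}, the centers found in Step 3 can be numbered so that $\|\hat m_k-m_k\|\le C$. A point of cluster $a$ that is assigned to $b\ne a$ satisfies $u\T\epsilon_i\ge\|m_a-m_b\|/3$, where $u$ is the direction of $\hat m_b-\hat m_a$. By \eqref{eq:fourth}, there are at most $C|\mc H|/\|m_a-m_b\|^4=o(|\mc H|)$ such points. By Cauchy--Schwarz and \eqref{eq:fourth}, the sum of $(u\T(\Phi(y_i)-m_k))^2$ over them is $o(|\mc H|)$, for $k\in\{a,b\}$ and uniformly in unit vectors $u$. Therefore, uniformly over $\psi\in\mc F$,
\[
\hat\E_k\psi=\E_k\psi+o(\|\psi\|),\qquad\hat\sigma_k(\psi)=(1+o(1))\sigma_k(\psi).
\]

It follows that $\hat r\ge(1-o(1))r_{ab}$ in Step 4. For the selected $\psi$, the threshold lies between $\E_a\psi$ and $\E_b\psi$. Its distance from $\E_k\psi$ is at least $r'\sigma_k(\psi)$ for $k=a,b$, where $r'=(1-o(1))r_{ab}$. Put $r=\min(r',\lambda^{-1}\log n)$. Then
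\[
r\sd_k(\psi)+\lambda\|A\|r^2\le r'\sigma_k(\psi).
\]
By Lemma~\ref{lem:gamma}, a fresh point loses this comparison with probability at most $e^{-r^2/2}$. By Lemma~\ref{lem:good}, each run misclassifies a fresh point, up to its own naming of the classes, with probability at most
\[
K\exp\big(-(1-o(1))\snr_*^2/2\big)+n^{-\omega(1)}.
\]

It remains to align the runs. In the first run, the errors on $\mc H_1$ are conditionally independent, so their proportion is $o(1)$ w.o.p. In each later run, the calibration labels on $\mc H_1$ also have an $o(1)$ proportion of errors w.o.p. Thus all runs are renamed consistently w.o.p., and averaging over the points proves the risk bound. Exact recovery follows from $\mathbb P(h\ne0)\le n\E h$. \qed

\section{Auxiliary Lemmas}\label{app:aux}
We use three standard facts about a standard Gaussian vector $g$.
\begin{itemize}
\item If $f$ is $1$-Lipschitz, then $\mathbb P(|f(g)-\E f(g)|>u)\le2e^{-u^2/2}$ \cite{BLM}.
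\item With probability at least $1-2e^{-u}$, $|g\T Ag-\Tr A|\le C(\sqrt u\|A\|_F+u\|A\|)$ (Hanson--Wright; see \cite{V}).
\item For locally Lipschitz $f$ and $q\ge2$, Pisier's inequality \cite{P} gives
\begin{equation}\label{eq:pisier}
\|f(g)-\E f(g)\|_q\le C\sqrt q\,\big\|\,\|\nabla f(g)\|\,\big\|_q .
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:conc}
Let $A$, $v$ and $\Sigma$ be deterministic, with $\lambda^{-3}I\preceq\Sigma\preceq\lambda^3I$. Let $\rho\le\varepsilon=o(1)$; unless stated otherwise, we use $\varepsilon=\rho$. Parts (a) and (b) hold with probability at least $1-Ce^{-\varepsilon^2p}$.
\begin{enumerate}
\item[(a)] The operator norm of $EAE\T-\E[EAE\T]$ and the Euclidean norm of its diagonal are at most $C\varepsilon p\|A\|$. Also, $\|E\|\le C\sqrt p$ and $\|EA\|_F\le C\varepsilon\sqrt p\|A\|_F$. With $\varepsilon=\rho$, these bounds also hold in $L^n$, and for $X$ in place of $E$.
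\item[(b)] For all $\vartheta\in\mathrm{span}(\Theta)$ and $\omega\in\R^n$,
\begin{gather}
\|\Sigma^{1/2}(\vartheta+E\T\omega)\|^2=(1+O(\varepsilon))\Big(\|\Sigma^{1/2}\vartheta\|^2+\sum_j\omega_j^2\Tr(\Sigma\Sigma_{z_j})\Big),\label{eq:norm}\\
\sup_{\omega\ne0}\frac{\omega\T Yv}{\|\Sigma^{1/2}Y\T\omega\|}=(1+O(\varepsilon))\|S(\Sigma)^{-1/2}\Theta\T v\|+O(\varepsilon\|v\|).\label{eq:sup}
\end{gather}
\item[(c)] If $f$ is a $C$-Lipschitz map from $\R^p$ to a Euclidean space of dimension at most $n$, then the matrix with rows $f(y_i)-\E f(y_i)$ has norm at most $C\sqrt n$, with probability at least $1-e^{-n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $F=EAE\T-\E[EAE\T]$, and let $u,u'$ be unit vectors. Both $u\T Fu'$ and $\sum_ju_jF_{jj}$ are centered Gaussian quadratic forms. Their matrices have Frobenius norm at most $C\sqrt p\|A\|$ and operator norm at most $C\|A\|$. Hanson--Wright and a net argument give the bound $C(\sqrt{p(n+r)}+n+r)\|A\|$, with probability at least $1-Ce^{-r}$ for all $r\ge0$. Taking $A=I$ bounds $\|E\|$. The norm $\|EA\|_F$ is $C\|A\|$-Lipschitz with mean at most $C\sqrt n\|A\|_F$. Integrating the tails gives the moment bounds.

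(b) Use (a) with $A=\Sigma$ for the quadratic term in \eqref{eq:norm}. Use it with $A$ equal to $\Sigma$ times the projector onto $\mathrm{span}(\Theta)$ to bound the cross term by $C\varepsilon\sqrt p\|\omega\|\|\vartheta\|$. For \eqref{eq:sup}, put $\nu=Z\T\omega$ and $\vartheta=\Theta\nu$. The large parenthesis in \eqref{eq:norm} is at least $\nu\T S(\Sigma)\nu$, with equality when $\omega$ is constant on clusters. Finally, $\omega\T Yv=\nu\T\Theta\T v+O(\varepsilon\sqrt p\|\omega\|\|v\|)$.

(c) Every bilinear form of this matrix in two unit vectors is $C$-Lipschitz. Apply Gaussian concentration on a net.
\end{proof}

\begin{lemma}\label{lem:snr}
Put $\Delta_{ab}=\|\theta_a-\theta_b\|$ and $d_{ab}=\|S(I)^{-1/2}\delta_{ab}\|$. Then
\begin{equation}\label{eq:Delta}
\Delta_{ab}^2\le C(d_{ab}^2+d_{ab}/\rho).
\end{equation}
Write $s=\snr_{ab}>0$, $D=\Sigma_b-\Sigma_a$ and $J=J_{ab}$. Let $t$ be a maximizer in \eqref{eq:snr}, and put
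\[
\mu=(tS_a+(1-t)S_b)^{-1}\delta_{ab},\qquad V_k=\mu\T S_k\mu+J\quad(k=a,b).
\]
Then $V_a\asymp V_b\asymp d_{ab}^2+J\asymp s^2$, and
\[
t\sqrt{V_a}=(1-t)\sqrt{V_b}=s,\qquad\mu\T\delta_{ab}+J=s\big(\sqrt{V_a}+\sqrt{V_b}\big),\qquad\|\Theta\mu\|+\frac{\|\mu\|}{\rho}+\sqrt n|D|^2\le Cs .
\]
\end{lemma}
\begin{proof}
Testing against the difference of the $b$th and $a$th basis vectors gives $d_{ab}\ge\Delta_{ab}^2/(\Delta_{ab}^2+C/\rho^2)^{1/2}$. This proves \eqref{eq:Delta}. The matrices $S_a$, $S_b$ and $S(I)$ are comparable to $\Theta\T\Theta+\rho^{-2}I$. This gives the orders of $V_a$ and $V_b$, and the bounds on $\mu$.

The bracket in \eqref{eq:snr} equals $\mu\T\delta_{ab}+J=tV_a+(1-t)V_b$, and its derivative in $t$ is $V_b-V_a$. The first-order condition is therefore $t^2V_a=(1-t)^2V_b$. Both identities follow.

Finally, apply \eqref{eq:CR} to $M'=E\T(P_b/n_b-P_a/n_a)E$. We have $\E\Tr(DM')=p|D|^2$, and $\Var(x\T M'x)\le Cp^2/n$ by independence of the rows. Hence $\sqrt n|D|^2\le C\sqrt J\le Cs$.
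\end{proof}

\begin{lemma}\label{lem:gamma}
Let $y\sim N(\theta,\Sigma)$, and let $\xi$ be $\gamma\T y+y\T Ay$ minus its mean, with $A$ symmetric. If $\Var\xi\le V$ and $2\|\Sigma\|\|A\|\le\kappa$, then
\begin{equation}\label{eq:mgf}
\log\E e^{u\xi}\le\frac{u^2V}{2(1-\kappa|u|)}\qquad(|u|<1/\kappa).
\end{equation}
Any variable satisfying \eqref{eq:mgf} has $\mathbb P(\pm\xi\ge\sqrt{2Vr}+\kappa r)\le e^{-r}$ for $r>0$. Moreover, if $0\le\phi\le1$ and $\pi=\E\phi>0$, then
\[
|\E[\phi\xi]|\le\pi\big(\sqrt{2V\log(1/\pi)}+\kappa\log(1/\pi)\big).
\]
\end{lemma}
\begin{proof}
Write $\xi=\sum_i(\alpha_i(g_i^2-1)+\gamma_ig_i)$, with independent standard Gaussians $g_i$ and $2|\alpha_i|\le\kappa$. Then
\[
\log\E e^{u\xi}=\sum_i\Big[\frac{u^2\gamma_i^2}{2(1-2u\alpha_i)}-u\alpha_i-\frac12\log(1-2u\alpha_i)\Big],
\]
which gives \eqref{eq:mgf}. The tail bound is Chernoff's inequality. Jensen's inequality under the measure with density $\phi/\pi$ gives $u\E[\phi\xi]/\pi\le\log(\E e^{u\xi}/\pi)$. Optimize over $u$.
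\end{proof}

The last lemma is a standard property of spectral clustering \cite{KV}.
\begin{lemma}\label{lem:spec}
Suppose that a matrix is within $\nu$ in operator norm of a matrix with rows $m_{z_i}$, where $z_i\in[K]$. Let $\hat m(i)$ be the center that \textsf{Spec} assigns to row $i$. Then $\sum_i\|\hat m(i)-m_{z_i}\|^2\le C\nu^2$. For any refinement of the resulting partition, the most frequent labels $\zeta_i$ of the cells satisfy $\sum_i\|m_{\zeta_i}-m_{z_i}\|^2\le C\nu^2$.
\end{lemma}
\begin{proof}
The rank-$K$ approximation differs from the matrix with rows $m_{z_i}$ by a matrix of rank at most $2K$ and norm at most $2\nu$. So the optimal $K$-means cost is at most $8K\nu^2$, and the triangle inequality gives the first claim. On a cell $\mc B$ of a refinement, $\hat m(i)$ is a constant $\hat m$. At least $|\mc B|/K$ of its points have the most frequent label $\zeta$. Hence $|\mc B|\,\|\hat m-m_\zeta\|^2\le K\sum_{i\in\mc B}\|\hat m-m_{z_i}\|^2$, which gives the second claim.
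\end{proof}

\end{document}
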